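\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ue}{\underline{E}}
\newcommand{\uu}{\underline{u}}
\newcommand{\ur}{\underline{\rho}}

\title[Instability of periodic Euler-Poisson waves]{A short proof of the spectral instability of small periodic waves of the electronic Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

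\begin{document}

\begin{abstract}
Noble, Rodrigues and Sun proved that small periodic traveling waves of the electronic Euler-Poisson system are spectrally unstable, with a growth rate cubic in the amplitude, unless an index depending on their speed vanishes. We give a short proof based on ordinary differential equations. An exact change of variables turns the spectral problem into a Hill equation, and the growth rate is read from the width of its third gap. The index comes out in closed form. For polytropic pressures it vanishes at exactly one speed, and small waves are unstable at that speed too.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to give an elementary proof of the instability theorem of Noble, Rodrigues and Sun \cite[Theorem~1.1]{NRS} for periodic plasma waves. The second is to determine exactly the speeds to which that theorem applies. The same computation serves both.

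\subsection{The Euler-Poisson system}

Plane motions of electrons in a fixed uniform background of ions are governed, in dimensionless form, by
\[
\p_t\rho+\p_x(\rho u)=0\,,\qquad
\p_t(\rho u)+\p_x(\rho u^2+P(\rho))=\rho\,\p_x\phi\,,\qquad
\p_x^2\phi=\rho-1\,.
\]
Here $\rho$ is the density, $u$ the velocity, $\phi$ the potential and $P$ the pressure. As in \cite{NRS}, we fix the Galilean frame and work with $E=\p_x\phi$ and the system
\begin{equation}\label{ep}
\left\{
\begin{aligned}
&\p_tE+(1+\p_xE)\,u=0\,,\\
&\p_tu+u\,\p_xu+\p_x\big(F'(1+\p_xE)\big)=E\,,
\end{aligned}
\right.
\end{equation}
where $F''(\rho)=P'(\rho)/\rho$. A periodic traveling wave is a solution $(\ue,\uu)(k(x-Vt))$ with a $1$-periodic profile. Its size is measured by the first integral
\begin{equation}\label{profile}
\tfrac12\ue^2+\cW(1+k\ue';V)=\mu\,,
\end{equation}
where
\[
\cW(\rho;V):=\int_1^\rho(s-1)\,h(s;V)\dd s\,,\qquad
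h(\rho;V):=\frac{V^2-\rho^2P'(\rho)}{\rho^3}\,.
\]
Let $\ur=1+k\ue'$ be the density of the wave. In the frame moving at speed $V$, the linearization of \eqref{ep} is generated by
\begin{equation}\label{defL}
L\begin{pmatrix}E\\u\end{pmatrix}
:=\begin{pmatrix}(V-\uu)\,\p_xE-\ur\,u\\[2pt]
E-\p_x\big((\uu-V)\,u+F''(\ur)\,\p_xE\big)\end{pmatrix},
\end{equation}
with profiles evaluated at $kx$. This operator acts on $H^1(\R)\times L^2(\R)$ with domain $H^2(\R)\times H^1(\R)$. The wave is \emph{spectrally unstable to localized perturbations, with growth rate at least $\omega>0$}, if the spectrum $\sigma(L)$ contains a point of real part at least $\omega$.

To write the instability index, define a function $c$ and its Taylor coefficients by
\begin{equation}\label{defc}
\rho^2P'(\rho)=P'(1)\,(1+c(n))\quad\text{for }\rho=\frac1{1-n}\,,\qquad
c(n)=c_1n+c_2n^2+c_3n^3+\cO(n^4)\,.
\end{equation}
For $V$ in $I:=(\sqrt{P'(1)},+\infty)$, set $h_0:=h(1;V)=V^2-P'(1)$, $p:=P'(1)/h_0$ and
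\begin{equation}\label{Gamma}
\Gamma(V):=\frac{5-4p}{32}\left(c_3-\frac54\,c_1c_2+\frac{25}{64}\,c_1^3+\frac{5p}{24}\,c_1\,(c_2-c_1^2)\right).
\end{equation}

\begin{thm}\label{main}
Let $P$ be smooth near $1$, with $P'(1)>0$. There are smooth positive functions $\delta_0$ on $I$ and $\delta_1\leq\delta_0$ on $\{\Gamma\neq0\}$, and a smooth map
\[
\Omega:=\{(\delta,V)\,;\,V\in I,\ 0\leq\delta<\delta_0(V)\}\to\R_+^*\times\mathcal{C}^\infty(\R/\Z)^2\,,\qquad
(\delta,V)\mapsto(k,\ue,\uu)\,,
\]
with the following properties.
\begin{enumerate}
\item The profile $(\ue,\uu)$ vanishes when $\delta=0$.
\item Each $(k,\ue,\uu)$ is a periodic traveling wave of \eqref{ep} with speed $V$, and satisfies \eqref{profile} with $\mu=h(1;V)\,\delta^2/2$. We denote its linearized operator by $L^\delta$.
\item If $\Gamma(V)\neq0$ and $0<\delta<\delta_1(V)$, this wave is spectrally unstable to localized perturbations, with growth rate at least $\omega_1(V)\,\delta^3$, where
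\[
\omega_1(V):=\frac{|\Gamma(V)|}{2\sqrt{9+4p}}\,.
\]
\item Fix $V\in I$ and let $\lambda_0:=i\sqrt{5/(4p)}$. Every family $\lambda_\delta\in\sigma(L^\delta)$ that tends to $\lambda_0$ as $\delta\to0$ satisfies $|\Re\lambda_\delta|\leq(2\,\omega_1(V)+o(1))\,\delta^3$, and equality holds for one such family.
\end{enumerate}
Moreover $\Gamma$ is analytic on $I$, and it either vanishes identically or has at most two zeros.
\end{thm}

Theorem~1.1 of \cite{NRS} consists of items (1)--(3), for some smooth $\Gamma$ and $\omega_1$, and of the analyticity of $\Gamma$ when $P$ is analytic. The strength of such a statement depends on the choice of the index, and this is why we include item~(4). When the index of \cite{NRS} is nonzero, the unstable spectrum found there tends to $\lambda_0$ and has real part of size $\delta^3$. By item~(4), the index \eqref{Gamma} is then nonzero too. Thus Theorem~\ref{main} covers every speed covered in \cite{NRS}.

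For $P(\rho)=T\rho^\gamma$ with $T>0$ and $\gamma\geq1$, it is proved in \cite{NRS} that the index has finitely many zeros, and the authors expect all small waves to be unstable. Proposition~\ref{power} below shows that the only zero is $V=\sqrt{9P'(1)/5}$, and confirms their expectation for these pressures at each fixed speed.

\subsection{Periodic waves and Hill equations}

The instability in Theorem~\ref{main} appears away from the spectral origin. It is of the same type as the high-frequency instabilities of Stokes waves, studied by formal expansions in \cite{CDT} and through an Evans function in \cite{HY}.

The proof in \cite{NRS}, the only one known to us, follows a double eigenvalue of the Bloch symbols of $L^\delta$. It transports direct and dual bases by Kato's method and expands the spectral projectors and the transport operator to third order. After cancellations due to the Hamiltonian structure, the index is a sum of matrix products. A further long expansion as $V\to\infty$ shows that it is not identically zero for power laws. That method applies to many Hamiltonian systems. Ours is special to \eqref{ep}, but it needs none of these steps. We take from \cite{NRS} the choice of the resonance $\lambda_0$ and the observation that only the highest harmonics of the wave enter the index. We use none of its results in our proofs, and we do not revisit its separate analysis of modulational stability.

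Our approach comes from the study of semilinear Klein-Gordon equations. There, an exponential substitution due to Scott \cite{Scott} leads to a Hill equation. Jones, Marangell, Miller and Plaza \cite{JMMP1,JMMP2} tracked its effect on Floquet multipliers and deduced instabilities from the intermediate value theorem. Marangell and Miller \cite{MM} related open gaps of the Hill equation to unstable spectrum near the imaginary axis. We adapt these ideas to a quasilinear problem and make them quantitative.

The computation of narrow gaps by counting harmonics goes back to Levy and Keller \cite{LK} and Arnold \cite{Arnold}. Marchionna and Panizzi \cite{MP} carried it out for Hill equations driven by a nonlinear oscillator, a setting very close to ours. The factorization \eqref{trace} of the discriminant is classical \cite{MW}. We prove the few facts of this kind that we need.

\subsection{Mechanism of the proof}

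The link with Klein-Gordon equations is provided by Lagrangian variables, a standard tool for plasma oscillations \cite{Dawson,Davidson}. By \eqref{ep}, $m=x+E$ is transported by the flow, and the displacement $y=-E$, as a function of $(t,m)$, solves
\[
\p_t^2y+\p_m\Big(P\Big(\frac1{1+\p_my}\Big)\Big)+y=0\,.
\]
We use this equation only to guess good variables. With a suitable coordinate $\tau$ and with $n=1-1/\ur$, the profile equation and the spectral problem become
\[
\ddot n+\big(V^2-\ur^2P'(\ur)\big)\,n=0\,,\qquad
\ddot v+\big(V^2-(1+\lambda^2)\,\ur^2P'(\ur)\big)\,v=0\,,
\]
where $E=\ur\,e^{\lambda V\tau}v$. So $\lambda$ is in the spectrum when the exponential decay of a Floquet solution $v$ balances the growth of $e^{\lambda V\tau}$. If $\lambda$ is imaginary and lies in a gap of the Hill equation, the decay wins. If $\lambda$ is moved to the right by the width of the gap, the growth wins, because the wave is supersonic. In between lies a point of the spectrum. It remains to compute the width of the third gap, which takes three steps of a scalar recursion.

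\medskip

Section~\ref{s:waves} constructs the waves and Section~\ref{s:hill} derives the Hill equation. Section~\ref{s:inst} proves Theorem~\ref{main} and applies it to power laws. Appendix~\ref{s:app}, which is not needed for Theorem~\ref{main}, treats the exceptional speed.

\section{Small-amplitude periodic waves}\label{s:waves}

All the functions constructed below are jointly smooth in their variables and in $V$. Hence our remainders $\cO(\cdot)$ and smallness conditions are locally uniform in $V$. By a partition of unity, a threshold on $\delta$ that is locally uniform in $V$ may be replaced with a smooth positive function of $V$. This is how $\delta_0$ and $\delta_1$ are obtained.

\subsection{Construction}

With $\rho=1/(1-n)$, set
\[
a(n):=V^2-\rho^2P'(\rho)=h_0\,(1-p\,c(n))\,,\qquad
W(n):=\int_0^ns\,a(s)\dd s=\cW(\rho;V)\,.
\]
We first solve the oscillator equation
\begin{equation}\label{osc}
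\ddot n+a(n)\,n=0\,,
\end{equation}
where dots are derivatives in a variable $\tau$. On the largest open interval around $0$ where $a>0$, write $W=h_0\,r^2/2$ with
\[
r(n):=n\,\Big(\frac2{h_0}\int_0^1s\,a(sn)\dd s\Big)^{1/2}.
\]
Then $r'(0)=1$ and $h_0\,r\,r'=n\,a$, so that $r'>0$. Let $N$ be the inverse of $r$, and choose $\delta_0$ so that $N$ is defined on $(-\delta_0,\delta_0)$. For $|\delta|<\delta_0$, define
\[
n:=N(\delta\cos\psi)\,,\qquad\text{where}\quad
\dot\psi=\frac{\sqrt{h_0}}{N'(\delta\cos\psi)}\,,\quad\psi(0)=0\,.
\]
We have $\dot n=-\sqrt{h_0}\,\delta\sin\psi$ and $\ddot n=-h_0\,r(n)\,r'(n)$. Thus $n$ is an even periodic solution of \eqref{osc}, with energy and period
\begin{equation}\label{period}
\tfrac12\dot n^2+W(n)=\tfrac12h_0\,\delta^2\,,\qquad
\cT=\frac1{\sqrt{h_0}}\int_0^{2\pi}N'(\delta\cos\psi)\dd\psi\,.
\end{equation}

From now on $a$ stands for $a(n(\tau))$. Set
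\[
\ur:=\frac1{1-n}\,,\qquad\ue:=-\dot n\,,\qquad\uu:=Vn\,,\qquad
x(\tau):=\int_0^\tau\frac a{\ur}\,,\qquad k:=\frac1{x(\cT)}\,.
\]
The map $\tau\mapsto x$ is a diffeomorphism of $\R$, and $\p_x=(\ur/a)\,\p_\tau$. Using $V-\uu=V/\ur$, we find
\begin{gather*}
\p_x\ue=\ur\,n=\ur-1\,,\qquad-V\p_x\ue+\ur\,\uu=0\,,\\
(\uu-V)\,\p_x\uu+F''(\ur)\,\p_x\ur=-\frac a{\ur}\,\p_xn=\ue\,.
\end{gather*}
So $(\ue,\uu)$, viewed as a $1$-periodic function of $kx$, is the profile of a traveling wave of \eqref{ep}. It is smooth in $(\delta,V)$ and vanishes at $\delta=0$, and the energy identity in \eqref{period} is \eqref{profile} with $\mu=h_0\delta^2/2$. This proves items (1) and (2) of Theorem~\ref{main}.

\subsection{Highest harmonics}

To fix the period, set
\[
\theta:=\frac{2\pi\tau}{\cT}\,,\qquad\varpi:=\frac{4\pi^2}{h_0\cT^2}\,,\qquad q:=c(n)\,.
\]
By \eqref{period}, $\varpi$ is even in $\delta$ and equals $1$ at $\delta=0$. As a function of $\theta$, $n=\delta\cos\theta+\cO(\delta^2)$ solves
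\begin{equation}\label{osc2}
\varpi\,n''+n=p\,q\,n\,.
\end{equation}

\begin{lem}\label{l:top}
For $m=1,2,3$, the coefficient of $\delta^m$ in the Taylor expansion of $q$ is a real even trigonometric polynomial of degree at most $m$. Its coefficient on $e^{im\theta}$ is $2^{-m}q_m$, where
\[
q_1=c_1\,,\qquad q_2=c_2-\frac p3\,c_1^2\,,\qquad
q_3=c_3-\frac{19p}{24}\,c_1c_2+\frac{p^2}{12}\,c_1^3\,.
\]
\end{lem}

\begin{proof}
Write $n=\delta n_1+\delta^2n_2+\delta^3n_3+\cO(\delta^4)$. The $n_m$ are real, even and $2\pi$-periodic, and $n_1=\cos\theta$. By \eqref{osc2}, $n_m''+n_m$ is a linear combination of the $n_j''$ with $j<m$ and of products $n_{j_1}\cdots n_{j_\ell}$ with $\ell\geq2$ and $j_1+\dots+j_\ell=m$. By induction $n_m$ is a trigonometric polynomial of degree at most $m$, and the first claim follows.

Let $2^{-m}\nu_m$ be the coefficient of $n_m$ on $e^{im\theta}$, so that $\nu_1=1$. The terms in $\delta^me^{im\theta}$ of $q=c(n)$ and of \eqref{osc2} give
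\begin{gather*}
q_1=c_1\,,\qquad q_2=c_1\nu_2+c_2\,,\qquad q_3=c_1\nu_3+2c_2\nu_2+c_3\,,\\
-3\nu_2=p\,q_1\,,\qquad-8\nu_3=p\,(q_2+q_1\nu_2)\,.
\end{gather*}
Hence $\nu_2=-pc_1/3$ and $\nu_3=p^2c_1^2/12-pc_2/8$, which yields the formulas.
\end{proof}

\section{Spectral preliminaries}\label{s:hill}

\subsection{Reduction to a Hill equation}

Consider the equation with $2\pi$-periodic coefficients
\begin{equation}\label{hill}
H(\beta)\,v:=\varpi\,v''+\big(1+p+\beta\,(1+q)\big)\,v=0\,.
\end{equation}
Its Floquet multipliers are the eigenvalues of its transfer matrix over a period.

\begin{lem}\label{l:hill}
A complex number $\lambda$ belongs to $\sigma(L^\delta)$ if and only if \eqref{hill}, with $\beta=-p\,(1+\lambda^2)$, has a Floquet multiplier of modulus $e^{-V\cT\Re\lambda}$.
\end{lem}

\begin{proof}
Set $B:=(P'(\ur)\,\p_xE-Vu)/\ur$ and $D:=\p_\tau-\lambda V$. By \eqref{defL}, the equation $L^\delta(E,u)=\lambda\,(E,u)$ reads
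\[
u=\frac V{\ur^2}\,\p_xE-\frac\lambda{\ur}\,E\,,\qquad\p_xB=E-\lambda u\,.
\]
Inserting the first relation in the definition of $B$ gives $\ur^2B=-DE$, and then $(a/\ur)\,u=\lambda P'(\ur)E-VB$. The eigenvalue equation is therefore equivalent to the $\cT$-periodic system
\begin{equation}\label{sys}
DE=-\ur^2B\,,\qquad DB=\Big(\frac a{\ur}-\lambda^2P'(\ur)\Big)E\,.
\end{equation}

As usual, $\lambda\in\sigma(L^\delta)$ exactly when \eqref{sys} has a multiplier of modulus one. Indeed, such a multiplier gives a nonzero Floquet solution $U=(E,u)$, bounded with all its derivatives. For a cutoff function $\chi$ and $\varepsilon\to0$, the norm of $\chi(\varepsilon x)\,U$ is of order $\varepsilon^{-1/2}$, while its image under $L^\delta-\lambda$ has norm $\cO(\varepsilon^{1/2})$. Conversely, the equation $(\lambda-L^\delta)(E,u)=(G_1,G_2)\in H^1\times L^2$ amounts to \eqref{sys} with a source in $L^2$. If no multiplier has modulus one, Floquet's theorem provides a unique solution $(E,B)\in H^1\times H^1$, bounded in terms of the source. Since $\p_xE$ and $u$ are combinations of $E$, $B$ and $G_1$ with smooth periodic coefficients, $(E,u)\in H^2\times H^1$.

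Now let $w:=E/\ur=(1-n)E$. The first equation of \eqref{sys} becomes $-B=(1-n)Dw+\dot n\,w$. Applying $D$ and using \eqref{osc}, we get
\[
-DB=(1-n)D^2w-a\,n\,w\,.
\]
The second equation of \eqref{sys} thus becomes $D^2w+(a-\lambda^2\ur^2P'(\ur))\,w=0$. For $v:=e^{-\lambda V\tau}w$, this is
\begin{equation}\label{hilltau}
\ddot v+\big(V^2-(1+\lambda^2)\,\ur^2P'(\ur)\big)\,v=0\,.
\end{equation}
Dividing by $h_0$ gives \eqref{hill}, because $V^2=h_0(1+p)$ and $\ur^2P'(\ur)=h_0\,p\,(1+q)$. Finally, the map $(E,B)\mapsto(w,Dw)=e^{\lambda V\tau}(v,\dot v)$ is periodic and invertible. So the multipliers of \eqref{sys} are those of \eqref{hill} multiplied by $e^{\lambda V\cT}$.
\end{proof}

\subsection{The third gap}

Let $v_+$ and $v_-$ solve \eqref{hill} with Cauchy data $(1,0)$ and $(0,1)$ at $\theta=0$. Since $q$ is even, $v_+$ is even and $v_-$ is odd. The functions
\[
f_+(\beta,\delta):=v_+(\pi)\,,\qquad f_-(\beta,\delta):=v_-'(\pi)
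\]
are smooth, entire in $\beta$, and real for real $\beta$. By parity and the identity $v_+v_-'-v_+'v_-=1$, the transfer matrix from $-\pi$ to $\pi$ has determinant $1$ and trace
\begin{equation}\label{trace}
2\,(v_+v_-'+v_+'v_-)(\pi)=4f_+f_--2\,.
\end{equation}

At $\delta=0$, both $f_+$ and $f_-$ equal $\cos(\pi\sqrt{1+p+\beta})$. This function has a simple zero, with slope $\pi/3$, at
\[
\beta_0:=\tfrac54-p=-p\,(1+\lambda_0^2)\,.
\]
The implicit function theorem gives smooth real zeros $\beta_\pm(\delta)$ of $f_\pm(\cdot,\delta)$, with $\beta_\pm(0)=\beta_0$. They are the edges of the third gap. At $\beta=\beta_\pm$, the Cauchy data of $v_\pm$ at $-\pi$ and at $\pi$ are opposite, so $v_\pm$ is antiperiodic.

\section{Spectral instability}\label{s:inst}

In this section we complete the proof of Theorem~\ref{main}. We also prove the following complement.

\begin{prop}\label{power}
Let $P(\rho)=T\rho^\gamma$ with $T>0$ and $\gamma\geq1$. Then
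\begin{equation}\label{Gammapower}
\Gamma(V)=-\frac{\gamma+1}{6144}\,(5-4p)\,\big(13\gamma^2+50\gamma-27+20\,\gamma(\gamma+1)\,p\big)\,,
\end{equation}
and the only zero of $\Gamma$ is $V_*:=\sqrt{9P'(1)/5}$. For small $\delta>0$, the wave of speed $V_*$ is spectrally unstable with growth rate at least a positive multiple of $\delta^5$. Hence, for each $V\in I$, the wave of parameters $(\delta,V)$ is spectrally unstable for all sufficiently small $\delta>0$.
\end{prop}

\subsection{From the gap to the growth rate}

\begin{prop}\label{p:rate}
Set
\[
g(\delta):=\frac{|\beta_+(\delta)-\beta_-(\delta)|}{2\sqrt{9+4p}}\,.
\]
For small $\delta>0$, the following hold.
\begin{enumerate}
\item[(i)] There is $\lambda\in\sigma(L^\delta)$ with $\lambda=\lambda_0+\cO(\delta)$ and $\Re\lambda=(1+\cO(\delta))\,g(\delta)$.
\item[(ii)] Every $\lambda\in\sigma(L^\delta)$ near $\lambda_0$ satisfies $|\Re\lambda|\leq(1+\cO(\delta+|\lambda-\lambda_0|))\,g(\delta)$.
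\end{enumerate}
\end{prop}

\begin{proof}
Write $\lambda=i\zeta$ and $\lambda_0=i\zeta_0$, so that $\beta=p\,(\zeta^2-1)$ has derivative $\sqrt{5p}$ at $\zeta_0$. The edges of the gap are $\zeta_\pm:=\sqrt{1+\beta_\pm/p}$. In the $\lambda$-plane, its center and half-width are
\[
\lambda_c:=i\,\frac{\zeta_++\zeta_-}2\,,\qquad
d:=\frac{|\zeta_+-\zeta_-|}2=(1+\cO(\delta))\,\frac{|\beta_+-\beta_-|}{2\sqrt{5p}}\,.
\]
By Taylor's formula, $f_\pm=(\zeta-\zeta_\pm)\,A_\pm(\zeta,\delta)$, where $A_\pm$ is smooth, is real for real $\zeta$, and equals $\pi\sqrt{5p}/3$ at $(\zeta_0,0)$. Therefore
\[
-f_+f_-=A_+A_-\,S^2\,,\qquad S:=\sqrt{d^2+(\lambda-\lambda_c)^2}\,,
\]
where the choice of the root is irrelevant. By \eqref{trace}, the multipliers of \eqref{hill} are $-e^{\pm2\eta}$ with $\sinh^2\eta=-f_+f_-$. Write $\operatorname{arsinh}z=z\,\Psi(z^2)$, where $\Psi$ is analytic near $0$ with real coefficients and $\Psi(0)=1$. We may then take $\eta=\Psi(-f_+f_-)\sqrt{A_+A_-}\,S$. Near $(\lambda_0,0)$, Lemma~\ref{l:hill} now reads
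\begin{equation}\label{crit}
\lambda\in\sigma(L^\delta)\iff|\Re\lambda|=|\Re(b\,S)|\,,\qquad
b:=\frac{2\,\Psi(-f_+f_-)\sqrt{A_+A_-}}{V\cT}\,.
\end{equation}
The function $b$ is smooth in $(\lambda,\delta)$ and is real for imaginary $\lambda$. Since $V\cT=2\pi\sqrt{1+p}$ at $\delta=0$, its value $b_0$ at $(\lambda_0,0)$ satisfies
\begin{equation}\label{b0}
b_0=\frac13\sqrt{\frac{5p}{1+p}}<\frac{\sqrt5}3\,,\qquad
\frac{b_0\,d}{\sqrt{1-b_0^2}}=(1+\cO(\delta))\,g(\delta)\,.
\end{equation}

(i) For $\lambda=\lambda_c+y$ with $0\leq y\leq2d$, we have $b=b_0+\cO(\delta)$, and \eqref{crit} becomes
\[
y=(\Re b)\,\sqrt{d^2+y^2}\,.
\]
The left side is at most the right side at $y=0$. The reverse holds at $y=2d$, because $\sqrt5\,b_0<2$. So there is a solution $y$. It satisfies $y=d\,\Re b/\sqrt{1-(\Re b)^2}$, and \eqref{b0} gives the claim.

(ii) Let $y:=|\Re\lambda|$ and $\varepsilon:=\delta+|\lambda-\lambda_0|$. Then $\Im b=\cO(y)$, $S=\cO(\varepsilon)$, and
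\[
2(\Re S)^2=|S^2|+\Re(S^2)\leq2\,(d^2+y^2)\,.
\]
Hence \eqref{crit} implies $y\leq(b_0+\cO(\varepsilon))\sqrt{d^2+y^2}$. We solve for $y$ and use \eqref{b0} again.
\end{proof}

\subsection{Computation of the gap}

\begin{prop}\label{p:gap}
With $\Gamma$ given by \eqref{Gamma}, one has $\beta_--\beta_+=2\,\Gamma\,\delta^3+\cO(\delta^4)$.
\end{prop}

\begin{proof}
The antiperiodic functions $e_j:=e^{i(j-3/2)\theta}$, $j\in\Z$, satisfy
\begin{equation}\label{ej}
e_j''+\tfrac94\,e_j=j\,(3-j)\,e_j\,.
\end{equation}
We construct
\[
\beta_*=\beta_0+\delta\beta_1+\delta^2\beta_2+\delta^3\beta_3\,,\qquad
\varphi=e_0+\delta\varphi_1+\delta^2\varphi_2+\delta^3\varphi_3\,,
\]
with $\beta_m$ real and $\varphi_m$ a real combination of the $e_j$ with $|j|\leq m$, such that
\begin{equation}\label{quasi}
H(\beta_*)\,\varphi=\Gamma\,\delta^3\,e_3+\cO(\delta^4)\,.
\end{equation}
Since $1+p+\beta_0=9/4$, the left side vanishes at $\delta=0$. Its coefficient of $\delta^m$ is
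\[
\varphi_m''+\tfrac94\,\varphi_m+\beta_m\,e_0+R_m\,,
\]
where $R_m$ is determined by the previous steps. By Lemma~\ref{l:top}, $R_m$ is a real combination of the $e_j$ with $|j|\leq m$. We cancel its component on $e_0$ by the choice of $\beta_m$. By \eqref{ej}, we cancel its components on the $e_j$ with $j\notin\{0,3\}$ by the choice of $\varphi_m$. Up to order three, only the component of $R_3$ on $e_3$ is left.

To compute it, let $2^{-m}s_m$ be the component of $\varphi_m$ on $e_m$, with $s_0=1$. The only term of $H(\beta_*)\varphi$ that contributes to the component of $R_m$ on $e_m$ is $\beta_0\,q\,\varphi$. This component is thus $2^{-m}\beta_0\sum_{j=1}^mq_j\,s_{m-j}$, and \eqref{ej} gives
\[
2s_1=-\beta_0\,q_1\,,\qquad2s_2=-\beta_0\,(q_2+q_1s_1)\,.
\]
By Lemma~\ref{l:top}, the component of $R_3$ on $e_3$ is
\begin{align*}
\frac{\beta_0}8\,(q_3+q_2s_1+q_1s_2)
&=\frac{\beta_0}8\Big(q_3-\beta_0\,q_1q_2+\frac{\beta_0^2}4\,q_1^3\Big)\\
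&=\frac{\beta_0}8\Big(c_3-\Big(\beta_0+\frac{19p}{24}\Big)c_1c_2+\frac{(\beta_0+p)(3\beta_0+p)}{12}\,c_1^3\Big)\,.
\end{align*}
With $\beta_0=5/4-p$, this is \eqref{Gamma}. So \eqref{quasi} holds.

Now multiply \eqref{quasi} by the solution $v_\pm$ at $\beta=\beta_\pm$ and integrate by parts over $(-\pi,\pi)$. The boundary terms cancel by antiperiodicity. Since $e_3(\theta)=e_0(-\theta)$ and $v_\pm(-\theta)=\pm v_\pm(\theta)$, we obtain
\[
(\beta_*-\beta_\pm)\int_{-\pi}^\pi(1+q)\,\varphi\,v_\pm
=\pm\,\Gamma\,\delta^3\int_{-\pi}^\pi e_0\,v_\pm+\cO(\delta^4)\,.
\]
At $\delta=0$ we have $v_+=\cos(3\theta/2)$ and $v_-=\frac23\sin(3\theta/2)$, and the two integrals take the same nonzero value. Hence $\beta_\pm=\beta_*\mp\Gamma\delta^3+\cO(\delta^4)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Proposition~\ref{p:gap} gives $g(\delta)=2\,\omega_1(V)\,\delta^3+\cO(\delta^4)$, locally uniformly in $V$. Item (3) then follows from part (i) of Proposition~\ref{p:rate}, and item (4) from parts (i) and (ii). Finally, $\Gamma$ is a polynomial of degree at most two in $p$, and $V\mapsto p$ is analytic and injective on $I$.
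\end{proof}

\subsection{Proof of Proposition~\ref{power}}

For a power law, $1+c(n)=(1-n)^{-\gamma-1}$, so that
\[
c_1=\gamma+1\,,\qquad c_2=\frac{(\gamma+1)(\gamma+2)}2\,,\qquad c_3=\frac{(\gamma+1)(\gamma+2)(\gamma+3)}6\,.
\]
It follows that
\[
c_3-\frac54\,c_1c_2+\frac{25}{64}\,c_1^3=-\frac{\gamma+1}{192}\,(13\gamma^2+50\gamma-27)\,,\qquad
c_1\,(c_2-c_1^2)=-\frac{\gamma(\gamma+1)^2}2\,,
\]
which gives \eqref{Gammapower}. The last factor of \eqref{Gammapower} is positive for $\gamma\geq1$. So $\Gamma$ vanishes only at $p=5/4$, that is, at $V=V_*$. At that speed, Lemma~\ref{l:exc} below shows that $g(\delta)$ is equivalent to a positive multiple of $\delta^5$, and Proposition~\ref{p:rate} concludes the proof.\qed

\begin{rmk}
As $V\to\infty$, \eqref{Gammapower} tends to $-(65\gamma^3+315\gamma^2+115\gamma-135)/6144$. This agrees with the limit of the index computed in \cite[Lemma~5.6]{NRS}.
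\end{rmk}

\begin{rmk}
The index vanishes at $V_*$ for every pressure. Indeed $\lambda_0=i$ at that speed, which corresponds to the plasma frequency, and \eqref{hilltau} has constant coefficients when $\lambda=\pm i$. The alternative $\Gamma\equiv0$ also occurs: for the Chaplygin law $P(\rho)=-K/\rho$ with $K>0$, one has $c\equiv0$.
\end{rmk}

\appendix

\section{The exceptional speed}\label{s:app}

\begin{lem}\label{l:exc}
Let $P(\rho)=T\rho^\gamma$ with $T>0$ and $\gamma\geq1$, and let $V=V_*$. Then $\beta_--\beta_+=C\,\delta^5+\cO(\delta^6)$ for some $C\neq0$.
\end{lem}

\begin{proof}
Write $\varpi=1+\varpi_2\delta^2+\cO(\delta^4)$. At order two, \eqref{osc2} gives $n_2=p\,c_1\,(\frac12-\frac16\cos2\theta)$, up to a multiple of $\cos\theta$. At order three, its component on $\cos\theta$ gives
\[
\varpi_2=-\tfrac34\,p\,c_2-\tfrac56\,p^2c_1^2<0\,.
\]
So $\kappa:=\frac94(\varpi-1)$ is exactly of order $\delta^2$. Since $p=5/4$, we have $\beta_0=0$, and \eqref{hill} at $\beta=\beta_\pm$ reads
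\begin{equation}\label{hillexc}
\varpi\,\big(v_\pm''+\tfrac94\,v_\pm\big)+\big(\beta_\pm(1+q)-\kappa\big)\,v_\pm=0\,.
\end{equation}
Testing against $v_+^0:=\cos(3\theta/2)$ and $v_-^0:=\frac23\sin(3\theta/2)$ respectively, we find
\begin{equation}\label{test}
\beta_\pm\int_{-\pi}^\pi(1+q)\,v_\pm\,v_\pm^0=\kappa\int_{-\pi}^\pi v_\pm\,v_\pm^0\,.
\end{equation}
Hence $\beta_\pm=\kappa\,(1+\cO(\delta))$, and the last coefficient in \eqref{hillexc} is $\cO(\delta^3)$. As $v_\pm$ and $v_\pm^0$ have the same Cauchy data, $v_\pm=v_\pm^0+\cO(\delta^3)$. Returning to \eqref{test} and using $q=\cO(\delta)$, we get
\[
\frac\kappa{\beta_\pm}=1+\frac1{2\pi}\int_{-\pi}^\pi q\,(1\pm\cos3\theta)\dd\theta+\cO(\delta^4)\,.
\]
We subtract these two identities and apply Lemma~\ref{l:top}. This yields
\[
\beta_--\beta_+=\kappa\,\big(\tfrac14\,q_3\,\delta^3+\cO(\delta^4)\big)\,.
\]
At $p=5/4$, $q_3$ equals the second factor in \eqref{Gamma}, namely $-(\gamma+1)(38\gamma^2+75\gamma-27)/192$. This is nonzero for $\gamma\geq1$.
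\end{proof}

\end{document}
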